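\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linktoc=all, linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\dep}{depth}

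\begin{document}

\title[An Auslander--Buchsbaum formula for unstable modules]{An Auslander--Buchsbaum Formula for Unstable Modules with the Top $k$ Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that the category of unstable modules with only the top $k$ Steenrod squares has homological dimension at most $k$.
We define this category at every prime and determine the projective dimension of each of its objects: it is $k$ minus the depth, where depth is measured by the top operations.
For $k\geq 2$ we compute the $k$-th $\Ext$ group between any two modules.
We also determine the injective dimension of all but finitely many sphere modules, and we show that $\Ext$ groups of ordinary unstable modules are recovered in the limit over $k$ when the target has finite type, but not in general.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
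Let $A$ be the Steenrod algebra over $\F_{p}$, and let $\U$ be the category of unstable $A$-modules.
For $p=2$, Li \cite{li} introduced the category $\U_{k}$ in which a class of degree $n$ supports only the operations $\Sq^{n},\dots,\Sq^{n-k+1}$.
Li's main theorem, conjectured by Miller, says that every object of $\U_{k}$ has projective dimension at most $k$.
In this paper we replace that inequality by an exact formula, valid for every module and at every prime.

Write $D_{0},\dots,D_{k-1}$ for the top $k$ operations.
On a class of degree $n$, the operation $D_{j}$ is $\Sq^{n-j}$ if $p=2$, and is $\beta^{\epsilon}\PP^{i}$ with $2i+\epsilon=n-j$ if $p$ is odd.
The \emph{depth} of $M\in\U_{k}$ is the largest $r\leq k$ such that $D_{t}$ is injective on $M/(D_{0}M+\dots+D_{t-1}M)$ for all $t<r$.
Our main result, Theorem \ref{thm:AB}, is the equality
\[\pd M+\dep M=k\qquad\text{for all }M\in\U_{k}.\]
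It has the shape of the Auslander--Buchsbaum formula \cite{AB}, although the $D_{j}$ do not commute and satisfy $D_{j+1}D_{j}=0$, and no finiteness is assumed of $M$.
In particular $\U_{k}$ has homological dimension exactly $k$, and for $k\geq1$ a module attains this bound if and only if $D_{0}$ is not injective on it.

We can also say which pairs of modules attain the bound.
For $k\geq 2$, Theorem \ref{thm:top} computes the $k$-th $\Ext$ group for all $M$ and $N$. At the prime $2$ it reads
\[\Ext^{k}_{\U_{k}}(M,N)\cong\prod_{m\geq 1}\Hom_{\F_{2}}\Big(\ker(\Sq^{m}:M^{m}\to M^{2m}),\ (N/D_{k-1}N)^{2^{k}(m-1)+k+1}\Big).\]
When $N$ is the sphere module of degree $n$, Theorem \ref{thm:inj} lowers the bound $k$ to an explicit number $\ell(k,n)$ and shows that this number is optimal for $n\leq k+1$ and for $n\geq k+6p^{k}$.
In the remaining finite range it is not always optimal, and we do not determine the exact value in general.

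The closest earlier work is \cite{li}, and we know of no later improvement of its bound.
We take from it the description of $\U_{k}$ by a ringoid, the functors between these categories, and the induction on $k$ through an EHP sequence.
At $p=2$, the bare fact that some module has projective dimension $k$ can already be read off from Li's complex $\Lambda_{k}(1)$.
In the category $\U$, the loop functor and its derived functor are classical \cite{schwartz}, and the EHP sequence for general modules is due to Bousfield (see \cite{nguyen}).
The homology groups used in Section \ref{sec:top} are analogues of Singer's derived functors of iterated loops \cite{singer,powell}.

There are six sections.
Section \ref{sec:Uk} constructs $\U_{k}$ at all primes, and Section \ref{sec:functors} sets up the functors we need.
The formula for projective dimension is proved in Section \ref{sec:pd}.
Section \ref{sec:top} computes the top $\Ext$ group, and Section \ref{sec:inj} treats sphere modules.
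Section \ref{sec:invsys} compares $\Ext$ groups in $\U$ and in the $\U_{k}$ without the hypothesis of \cite{li} that the target be bounded above.

\section{Unstable $A$-modules with the top $k$ operations}
\label{sec:Uk}
In this section, we check that the top $k$ operations are closed under the Adem relations at every prime, and we describe free modules and minimal resolutions.

\subsection{Steenrod algebra and lower operations}

\begin{notation}
Fix a prime $p$, and put $\F=\F_{p}$ and $q=2p-2$.
For $e=2i+\epsilon\geq 0$ with $\epsilon\in\{0,1\}$, let $\theta^{e}=\Sq^{e}$ if $p=2$, and $\theta^{e}=\beta^{\epsilon}\PP^{i}$ if $p$ is odd.
In both cases $|\theta^{e}|=qi+\epsilon$. Define
\[\phi(e)=e+|\theta^{e}|=2pi+2\epsilon,\qquad\text{and}\qquad \tau(e)=\phi(e)-1\quad\text{for }e\geq 1.\]
The function $\phi$ takes even values, and $\phi(e)-e$ is strictly increasing.
Powers of $\phi$ and $\tau$ denote iterates.
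\end{notation}

An $A$-module is \emph{unstable} if $\theta^{e}x=0$ whenever $e>|x|$.
Let $F(n)$ be the free unstable module on a class $\iota_{n}$ of degree $n$.

\begin{definition}[Lower operations]
For $x$ of degree $n$, put $D_{j}x=\theta^{n-j}x$ if $j\leq n$, and $D_{j}x=0$ if $j>n$.
For $j\leq n$ the degree of $D_{j}x$ is $\phi(n-j)+j$, which determines $n$.
So $D_{j}$ is a linear map whose kernel and image are graded subspaces.
Note that $D_{j}$ is the identity in degree $j$.
\end{definition}

If $\theta^{e}\theta^{e'}x$ is written as $D_{a}D_{b}x$, then comparing degrees gives
\begin{equation}
\label{eq:index}
a-b=\phi(e')-e.
\end{equation}

\begin{lemma}
\label{lem:Fn}
The monomials $D_{j_{1}}\cdots D_{j_{m}}\iota_{n}$ with $m\geq0$ and $0\leq j_{1}\leq\dots\leq j_{m}<n$ form a basis of $F(n)$.
\end{lemma}
\begin{proof}
The admissible monomials of excess at most $n$ form a basis of $F(n)$ \cite[Section 1.6]{schwartz}.
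In our notation the admissible monomials are the $\theta^{e_{1}}\cdots\theta^{e_{m}}$ with $e_{m}\geq 1$ and $e_{r}\geq\phi(e_{r+1})$, and the excess is $e_{1}-|\theta^{e_{2}}\cdots\theta^{e_{m}}|=n-j_{1}$.
Now apply (\ref{eq:index}).
\end{proof}

\begin{lemma}[Adem relations in lower operations]
\label{lem:adem}
Suppose that $0\leq b<n$ and $b<a<|D_{b}\iota_{n}|$.
Then $D_{a}D_{b}\iota_{n}$ is a linear combination of elements $D_{c}D_{d}\iota_{n}$ with
\[0\leq c\leq d\leq n\qquad\text{and}\qquad b<d<a.\]
\end{lemma}
\begin{proof}
Write $D_{a}D_{b}\iota_{n}=\theta^{e}\theta^{e'}\iota_{n}$, so that $0<e<\phi(e')$.
The Adem relations express $\theta^{e}\theta^{e'}$ in terms of products $\theta^{f}\theta^{f'}$ with $f'\geq0$ and $f\geq\phi(f')$.
Such a product acts on $\iota_{n}$ as $D_{c}D_{d}$ with $c\leq d=n-f'$, and it acts as zero if $c<0$.
Since $b=n-e'$ and $a=n+|\theta^{e'}|-e$, we have to show that every product which occurs satisfies
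\begin{equation}
\label{eq:range}
e-|\theta^{e'}|<f'<e'.
\end{equation}

For $p=2$ we have $f'\leq e/2<e'$. The coefficient is $\binom{e'-f'-1}{e-2f'}$, which vanishes unless $f'>e-e'$.

For odd $p$, write $e=2i+\epsilon$ and $e'=2l+\epsilon'$, so that $i<pl+\epsilon'$.
We multiply one of the following relations \cite[Section 1.1]{schwartz}, which hold trivially for $i=0$, on the left by $\beta^{\epsilon}$:
\begin{align*}
\PP^{i}\PP^{l}&=\sum_{0\leq pt\leq i}\pm\binom{(p-1)(l-t)-1}{i-pt}\PP^{i+l-t}\PP^{t},\\
\PP^{i}\beta\PP^{l}&=\sum_{0\leq pt\leq i}\pm\binom{(p-1)(l-t)}{i-pt}\beta\PP^{i+l-t}\PP^{t}\\
&\qquad+\sum_{0\leq pt<i}\pm\binom{(p-1)(l-t)-1}{i-pt-1}\PP^{i+l-t}\beta\PP^{t}.
\end{align*}
The ranges of summation give $f'<e'$ in all three sums.
Nonvanishing of the binomial coefficient gives, respectively,
\[f'\geq 2i-ql+2,\qquad f'\geq 2i-ql,\qquad f'\geq 2i-ql+1.\]
We have $e-|\theta^{e'}|=2i-ql+\epsilon-\epsilon'$, and the second sum contributes only if $\epsilon=0$ because $\beta^{2}=0$.
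This proves (\ref{eq:range}).
\end{proof}

\begin{corollary}
\label{cor:zero}
On any unstable module, $D_{b+1}D_{b}=0$ for all $b\geq 0$.
\end{corollary}
\begin{proof}
In degrees $n\leq b$ this holds by definition.
If $n>b$, then $|D_{b}\iota_{n}|\geq b+2$, so Lemma \ref{lem:adem} applies with $a=b+1$ and gives an empty sum.
\end{proof}

\subsection{Formal definition and free modules}
A ringoid is a small preadditive category, and its modules are the additive functors to abelian groups \cite{mitchell}.
Let $\Q$ be the ringoid with objects the integers $n\geq0$, with $\Q(n,a)=F(n)^{a}$, and with composition induced by the product of $A$.
Its module category is $\U$.

\begin{definition}[Category $\U_{k}$]
For $0\leq k\leq\infty$, let $\Q_{k}\subseteq\Q$ be the subringoid, with the same objects, generated by the morphisms
\[D_{j}:n\to\phi(n-j)+j,\qquad 0\leq j<\min(n,k).\]
Let $\U_{k}$ be the category of $\Q_{k}$-modules, and write $\Hom_{k}$ and $\Ext_{k}$ for its $\Hom$ and $\Ext$ groups.
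Put $F_{k}(n)=\Q_{k}(n,-)$. A direct sum of such modules is called \emph{free}.
The \emph{sphere module} $S_{k}(n)$ is $\F$ concentrated in degree $n$.
\end{definition}

For $p=2$ this is Li's category.
In general $\U_{0}$ is the category of nonnegatively graded vector spaces, and $\U_{\infty}=\U$.
We allow $k=\infty$ in Sections \ref{sec:Uk} and \ref{sec:functors}; afterwards $k$ is finite unless we say otherwise.

\begin{proposition}
\label{prop:basis}
The monomials $D_{j_{1}}\cdots D_{j_{m}}\iota_{n}$ with $m\geq0$ and $0\leq j_{1}\leq\dots\leq j_{m}<\min(n,k)$ form a basis of $F_{k}(n)$.
\end{proposition}
\begin{proof}
They are linearly independent by Lemma \ref{lem:Fn}.
Consider any composite of generators of $\Q_{k}$ that contains adjacent factors $D_{a}D_{b}$ with $a>b$.
Rewrite these factors by Lemma \ref{lem:adem} and delete any identity factor.
All indices remain below $k$, because $c\leq d<a$.
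Since $d>b$, the intermediate degree between the two factors is lowered or deleted, so the sum of all intermediate degrees decreases.
The process therefore ends with monomials whose indices are nondecreasing.
\end{proof}

\subsection{Minimal resolutions}

\begin{definition}[Indecomposables]
For $M\in\U_{k}$, let $\Ind M$ be the quotient of $M$ by the span of the elements $D_{j}x$ with $j<\min(|x|,k)$.
A free resolution $(P_{\bullet},\partial)$ of $M$ is \emph{minimal} if $\Ind P_{\bullet}$ has zero differential.
We write $\pd M$ for the projective dimension of $M$, with the convention $\pd 0=0$.
\end{definition}

\begin{lemma}
\label{lem:minimal}
Every $M\in\U_{k}$ has a minimal resolution $P_{\bullet}$, and the following hold.
\begin{enumerate}[(a)]
\item $\Ext^{s}_{k}(M,S_{k}(n))$ is the dual of $(\Ind P_{s})^{n}$.
\item $\pd M\leq d$ if and only if $P_{d+1}=0$, if and only if $\Ext_{k}^{d+1}(M,S_{k}(n))=0$ for all $n$.
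\item If $M$ vanishes below degree $m$, then $P_{s}$ vanishes below degree $m+s$.
\item If $M$ is projective, then it is free on any homogeneous lift of a homogeneous basis of $\Ind M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lifting a basis of $\Ind M$ gives a map $P_{0}\to M$ from a free module.
It is surjective by induction on the degree, and its kernel maps to zero in $\Ind P_{0}$.
Iterating gives a minimal resolution.
Minimality implies (a).
It also implies (c), because the generators of $\Q_{k}$ raise degree.
Part (b) follows from (a), as a free module with no indecomposables is zero.
If $M$ is projective, then $P_{1}=0$ whichever lift was chosen, which proves (d).
\end{proof}

\section{Functors between categories $\U$ and $\U_{k}$}
\label{sec:functors}
For $p=2$ the results of this section are in \cite[Sections 3, 4 and 6]{li}.
The proofs below apply at every prime.

\subsection{Forgetful functor}

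\begin{proposition}
\label{prop:forget}
For $k\leq l$, the forgetful functor $u:\U_{l}\to\U_{k}$ is exact and preserves free modules.
For $n\leq k$ it induces isomorphisms $\Ext^{s}_{l}(M,S_{l}(n))\cong\Ext^{s}_{k}(uM,S_{k}(n))$.
\end{proposition}
\begin{proof}
Exactness is clear.
By Proposition \ref{prop:basis}, $uF_{l}(n)$ is free on the basis monomials all of whose indices are at least $k$.
Thus $u$ preserves free resolutions.
The last claim holds because $\Ind P$ and $\Ind uP$ agree in degrees at most $k$ for every $P\in\U_{l}$.
\end{proof}

\subsection{Suspension functor and loop functor}
Let $k\geq 1$, and regard $-1$ as a zero object of each ringoid.
The identity of $A$ induces maps $\Q(n,a)\to\Q(n-1,a-1)$ which respect composition, send $D_{0}$ to zero, and send $D_{j}$ to $D_{j-1}$ for $j\geq1$.
They restrict to a morphism $\sigma:\Q_{k}\to\Q_{k-1}$.

\begin{definition}[Suspension functor]
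The functor $\Sigma:\U_{k-1}\to\U_{k}$ is restriction along $\sigma$.
Thus $(\Sigma N)^{n}=N^{n-1}$, $D_{0}\Sigma x=0$ and $D_{j}\Sigma x=\Sigma D_{j-1}x$ for $j\geq 1$.
\end{definition}

\begin{proposition}
\label{prop:loop}
The functor $\Sigma$ has a left adjoint $\Omega:\U_{k}\to\U_{k-1}$, given by $\Sigma\Omega M=M/D_{0}M$.
We have $\Omega F_{k}(n)=F_{k-1}(n-1)$, and $D_{0}$ is injective on free modules.
\end{proposition}
\begin{proof}
For $n\geq1$, the operation $D_{0}$ maps the basis of $F_{k}(n)$ bijectively to the set of basis monomials with $j_{1}=0$.
The morphism $\sigma$ maps the remaining basis monomials bijectively to the basis of $F_{k-1}(n-1)$.
On $F_{k}(0)=\F$, the operation $D_{0}$ is the identity.
So $D_{0}$ is injective on free modules, $\sigma$ is surjective on morphisms, and the ideal $\ker\sigma$ consists of the morphisms $D_{0}\circ f$.
Hence $D_{0}M$ is a submodule of $M$, and $M/D_{0}M$ is the largest quotient on which the action factors through $\sigma$.
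The assertions follow.
\end{proof}

\begin{notation}
For $M\in\U_{k}$ with $k\geq1$, let $Z(M)$ be the graded vector space $\ker(D_{0}:M\to M)$.
It vanishes in degree $0$.
Let $\Omega_{s}$ be the $s$-th left derived functor of $\Omega$.
\end{notation}

\begin{proposition}
\label{prop:omega1}
We have $\Omega_{s}=0$ for $s\geq2$.
For $m\geq 1$ we have $(\Omega_{1}M)^{\tau(m)}\cong Z(M)^{m}$, and $\Omega_{1}M$ vanishes in all other degrees.
If $k\geq 2$, then $Z(\Omega_{1}M)=\Omega_{1}M$.
\end{proposition}
\begin{proof}
A free resolution of $M$ gives a short exact sequence of complexes of vector spaces
\[0\to P_{\bullet}\xrightarrow{D_{0}}P_{\bullet}\to\Sigma\Omega P_{\bullet}\to0,\]
in which the first map takes degree $m$ to degree $\phi(m)$.
Its homology sequence gives the first two statements.
In particular $\Omega_{1}M$ is concentrated in odd degrees.
Since $D_{0}$ takes values in even degrees, it vanishes on $\Omega_{1}M$.
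\end{proof}

\subsection{EHP sequence}

\begin{lemma}
\label{lem:EHP}
For $M\in\U_{k}$ and $N\in\U_{k-1}$ there is a long exact sequence
\begin{multline*}
\cdots\to\Ext^{s}_{k-1}(\Omega M,N)\to\Ext^{s}_{k}(M,\Sigma N)\\
\to\Ext^{s-1}_{k-1}(\Omega_{1}M,N)\to\Ext^{s+1}_{k-1}(\Omega M,N)\to\cdots.
\end{multline*}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:loop}, $\Omega$ preserves projectives and $\Hom_{k}(-,\Sigma N)=\Hom_{k-1}(\Omega(-),N)$.
This gives a spectral sequence from $\Ext^{s}_{k-1}(\Omega_{t}M,N)$ to $\Ext_{k}^{s+t}(M,\Sigma N)$.
By Proposition \ref{prop:omega1} it has only the rows $t=0,1$, so it reduces to the stated sequence.
\end{proof}

\section{Projective dimension of modules in $\U_{k}$}
\label{sec:pd}
In this section, we prove the main theorem by induction on $k$.
If $D_{0}$ is injective on $M$, we pass to $\Omega M$, which has the same projective dimension.
Otherwise we pass to $\Omega_{1}M$, on which $D_{0}$ vanishes, so that the second case recurs at every later step.

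\subsection{Depth}

\begin{definition}[Depth]
For $M\in\U_{k}$ and $0\leq t\leq k$, put
\[M_{(t)}=M/(D_{0}M+\dots+D_{t-1}M).\]
The \emph{depth} of $M$ is the largest $r\leq k$ such that $D_{t}$ is injective on $M_{(t)}$ for all $t<r$.
For $M\in\U$ we define the depth in the same way, allowing the value $\infty$.
\end{definition}

By Proposition \ref{prop:loop} and induction, $M_{(t)}$ is the module $\Sigma^{t}\Omega^{t}M$, and $D_{t}$ acts on it as $D_{0}$ acts on $\Omega^{t}M$.
So for $k\geq1$,
\begin{equation}
\label{eq:depth}
\dep M=\begin{cases}0&\text{if }Z(M)\neq0,\\ 1+\dep\Omega M&\text{if }Z(M)=0.\end{cases}
\end{equation}

\subsection{General modules}

\begin{theorem}
\label{thm:AB}
Let $p$ be any prime, let $k\geq0$, and let $M\in\U_{k}$ have depth $r$. Then
\[\pd M=k-r.\]
Moreover, if $d=k-r$ is positive, then $\Ext^{d}_{k}(M,S_{k}(n))$ is the dual of $Z(\Omega^{r}M)^{m}$ when $n=k+\tau^{d}(m)$ with $m\geq1$, and is zero for all other $n$.
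\end{theorem}
\begin{proof}
Every object of $\U_{0}$ is projective and has depth $0$.
Let $k\geq1$, and assume the theorem for $\U_{k-1}$.
We compute $\pd M$ by Lemma \ref{lem:minimal}(b).
By parts (a) and (c) of that lemma, $\Ext_{k}^{s}(M,S_{k}(0))=0$ for $s>0$.
So we only need the spheres $S_{k}(n)=\Sigma S_{k-1}(n-1)$ with $n\geq1$.

Suppose first that $Z(M)=0$.
Then $\Omega_{1}M=0$, and Lemma \ref{lem:EHP} gives
\[\Ext^{s}_{k}(M,S_{k}(n))\cong\Ext^{s}_{k-1}(\Omega M,S_{k-1}(n-1))\quad\text{for all }s.\]
By (\ref{eq:depth}), $\Omega M$ has depth $r-1$.
Thus $\pd M=\pd\Omega M=(k-1)-(r-1)$, and the second assertion for $M$ is the second assertion for $\Omega M$.

Suppose now that $Z(M)\neq0$, so that $r=0$.
By induction $\Ext^{s}_{k-1}$ vanishes for $s\geq k$, and Lemma \ref{lem:EHP} gives
\[\Ext^{s}_{k}(M,S_{k}(n))\cong\Ext^{s-1}_{k-1}(\Omega_{1}M,S_{k-1}(n-1))\quad\text{for }s\geq k.\]
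For $s>k$ the right side is zero.
For $s=k$ we claim that it is the dual of $(\Omega_{1}M)^{m'}$ when $n=k+\tau^{k-1}(m')$ with $m'\geq1$, and is zero otherwise.
This is clear for $k=1$.
For $k\geq2$ it is the induction hypothesis, because $Z(\Omega_{1}M)=\Omega_{1}M\neq0$ by Proposition \ref{prop:omega1}.
The same proposition says that only the degrees $m'=\tau(m)$ occur, and that $(\Omega_{1}M)^{\tau(m)}\cong Z(M)^{m}$.
This proves the second assertion.
As $Z(M)\neq0$, it also shows that $\pd M=k$.
\end{proof}

\begin{corollary}
At every prime, the homological dimension of $\U_{k}$ is exactly $k$.
A module is free if and only if it has depth $k$.
Every bounded above module that is not concentrated in degree $0$ has projective dimension $k$.
\end{corollary}
\begin{proof}
The second statement follows from Lemma \ref{lem:minimal}(d).
The third holds because $D_{0}$ kills the classes of top degree, and it implies the first.
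\end{proof}

\subsection{Modules in $\U$ and examples}

\begin{corollary}
\label{cor:U}
Let $M\in\U$.
The projective dimension of $uM$ in $\U_{k}$ is $\max(0,k-\dep M)$.
If $\dep M=\infty$, then $M$ is free.
Otherwise $M$ has infinite projective dimension in $\U$.
\end{corollary}
\begin{proof}
The depth of $uM$ is $\min(k,\dep M)$, which gives the first claim.
If $\dep M=\infty$, then $uM$ is projective for every $k$.
Proposition \ref{prop:forget} then gives $\Ext^{1}_{\infty}(M,S_{\infty}(n))=0$ for all $n$, so $M$ is free by Lemma \ref{lem:minimal}.
If the depth is finite, Proposition \ref{prop:forget} gives $\pd M\geq\pd uM\geq k-\dep M$ for every $k$.
\end{proof}

The dichotomy in Corollary \ref{cor:U} parallels a known property of bounded below $A$-modules \cite{margolis}, and may be familiar to experts.

\begin{example}
Let $p=2$ and $k\geq2$.
Zarati showed that $M\in\U$ is nil-closed if and only if $D_{0}$ is injective on both $M$ and $\Omega M$ (see \cite[Section 3.1]{powell}).
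So $\pd uM\leq k-1$ exactly when $M$ is reduced, and $\pd uM\leq k-2$ exactly when $M$ is nil-closed.

For instance, let $H=\widetilde{H}^{*}(\mathbb{R}P^{\infty})$, with basis $x^{n}$ for $n\geq1$.
Then $H_{(1)}$ is spanned by the odd powers, on which $D_{1}x^{n}=x^{2n-1}$.
Next, $H_{(2)}$ is spanned by the $x^{4i+3}$, on which $D_{2}$ vanishes by parity.
So $H$ has depth $2$, and $\pd uH=k-2$.
\end{example}

\begin{example}
Let $p=2$ and $k\geq3$.
The Adem relation $D_{2}D_{0}=D_{0}D_{1}$ and Proposition \ref{prop:basis} show that $D_{0}F_{k}(2)$ is generated by $D_{0}\iota_{2}$.
So $M=F_{k}(2)/D_{0}F_{k}(2)$ has one generator and one relation.
However, $Z(M)=M$ is infinite dimensional.
By Theorem \ref{thm:AB}, the term $P_{k}$ of the minimal resolution of $M$ is not finitely generated.
\end{example}

\section{The top $\Ext$ group}
\label{sec:top}
In this section, we compute $\Ext_{k}^{k}(M,N)$ for arbitrary $M$ and $N$ by finding the last differential of the minimal resolution of $M$.
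For $m\geq1$ put
\[\nu(m)=k+\tau^{k}(m)=k+1+p^{k-1}(\phi(m)-2),\]
where the second equality comes from $\tau(2i+1)=2pi+1$.

\begin{theorem}
\label{thm:top}
Let $k\geq2$. For all $M,N\in\U_{k}$ there is a natural isomorphism
\[\Ext^{k}_{k}(M,N)\cong\prod_{m\geq1}\Hom_{\F}\big(Z(M)^{m},\,(N/D_{k-1}N)^{\nu(m)}\big).\]
\end{theorem}

Here $N/D_{k-1}N$ is a quotient of graded vector spaces.
The proof needs a construction and a lemma.
Let $P_{\bullet}$ be a minimal resolution of $M$.

\begin{construction}[Ladders]
A \emph{ladder} on $x\in Z(M)^{m}$ is a sequence of elements $x_{s}\in P_{s}$ of degree $s+\tau^{s}(m)$, for $0\leq s\leq k$, such that $x_{0}$ lifts $x$ and
\[\partial x_{s+1}=D_{s}x_{s}\qquad\text{for }0\leq s<k.\]
Ladders exist by exactness.
Indeed, $D_{0}x_{0}$ maps to $D_{0}x=0$, and for $s\geq1$ we have $\partial D_{s}x_{s}=D_{s}D_{s-1}x_{s-1}=0$ by Corollary \ref{cor:zero}.
\end{construction}

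\begin{lemma}
\label{lem:ladder}
Let $k\geq2$. Choose a homogeneous basis $B$ of $Z(M)$ and a ladder on each $x\in B$.
Then $(x_{k})_{x\in B}$ is a basis of the free module $P_{k}$, and $(x_{k-1})_{x\in B}$ is part of a basis of the free module $P_{k-1}$.
\end{lemma}
\begin{proof}
Let $C_{(t)}$ be the complex $(P_{\bullet})_{(t)}$.
Free modules have depth $k$, so for $t<k$ there is a short exact sequence of complexes of vector spaces
\[0\to C_{(t)}\xrightarrow{D_{t}}C_{(t)}\to C_{(t+1)}\to0.\]
Induction on $t$ shows that $H_{s}C_{(t)}=0$ for $s>t$.
We therefore have exact sequences
\begin{equation}
\label{eq:top}
0\to H_{t+1}C_{(t+1)}\xrightarrow{\delta}H_{t}C_{(t)}\xrightarrow{D_{t}}H_{t}C_{(t)}\to H_{t}C_{(t+1)}.
\end{equation}
The ladder equations say that $x_{t}$ is a cycle of $C_{(t)}$ and that $\delta[x_{t+1}]=[x_{t}]$.

We claim that the classes $[x_{t}]$ form a basis of $H_{t}C_{(t)}$ for $1\leq t\leq k$.
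For $t=1$ this holds because $H_{0}C_{(0)}=M$, so that $\delta$ identifies $H_{1}C_{(1)}$ with $Z(M)$.
Suppose that it holds for some $t$ with $1\leq t<k$.
Then the image of $\delta$ in (\ref{eq:top}) contains a basis, so $\delta$ is an isomorphism and the claim holds for $t+1$.
We see also that the map $D_{t}$ in (\ref{eq:top}) is zero, so the last map in (\ref{eq:top}) is injective.
Taking $t=k-1\geq1$, we find that the classes $[x_{k-1}]$ are linearly independent in $H_{k-1}C_{(k)}$.

The complex $C_{(k)}$ is the part of $\Ind P_{\bullet}$ in degrees at least $k$, and its differential is zero.
By Lemma \ref{lem:minimal}(c), $P_{k}$ vanishes below degree $k$.
So the $x_{k}$ give a basis of $\Ind P_{k}$, and the $x_{k-1}$ are linearly independent in $\Ind P_{k-1}$.
Lemma \ref{lem:minimal}(d) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Since $P_{k+1}=0$, the group $\Ext^{k}_{k}(M,N)$ is the cokernel of
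\[\Hom_{k}(P_{k-1},N)\to\Hom_{k}(P_{k},N)=\prod_{x\in B}N^{\nu(|x|)},\qquad g\mapsto\big(D_{k-1}g(x_{k-1})\big)_{x\in B}.\]
By Lemma \ref{lem:ladder} the values $g(x_{k-1})$ can be prescribed independently.
So the cokernel is $\prod_{x\in B}(N/D_{k-1}N)^{\nu(|x|)}$, which is the required product.

The isomorphism sends a cocycle $f$ to the map $x\mapsto f(x_{k})\bmod D_{k-1}N$.
To see that it is natural, note that a ladder on $x$ is a chain map lifting $x$ from the complex of free modules
\[F_{k}(k+\tau^{k}(m))\to\dots\to F_{k}(1+\tau(m))\to F_{k}(m),\]
with differentials given by $D_{k-1},\dots,D_{0}$, to $P_{\bullet}$.
Any two such lifts are chain homotopic, so $x_{k}$ is determined by $x$ modulo $D_{k-1}P_{k}$.
Linear combinations of ladders are ladders, and maps of resolutions preserve ladders. Naturality follows.
\end{proof}

\begin{corollary}
\label{cor:injk}
Let $k\geq2$. A module $N\in\U_{k}$ has injective dimension $k$ if and only if $(N/D_{k-1}N)^{\nu(m)}\neq0$ for some $m\geq1$.
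\end{corollary}
\begin{proof}
The condition is necessary by Theorem \ref{thm:top}. It is sufficient by the same theorem with $M=S_{k}(m)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:top} is false for $k=1$.
For $p=2$, take $M=F_{1}(1)/D_{0}^{2}F_{1}(1)$ and $N=F_{1}(2)$.
The left side is $N^{4}/D_{0}^{2}N^{1}=\F$, and the right side is $N^{4}/D_{0}N^{2}=0$.
\end{remark}

\section{Injective dimension of sphere modules}
\label{sec:inj}
By Corollary \ref{cor:injk}, few spheres have injective dimension $k$.
In this section, we give a bound that depends on the degree of the sphere.

\begin{definition}[The number $\ell(k,n)$]
Let $n\geq1$ and put $g_{0}=n-k$.
For $t\geq1$, let $g_{t}$ be the least positive integer with $\phi(g_{t})>g_{t-1}$.
Put
\[w_{s}=\sum_{t=1}^{s}\big(\phi(g_{t})-g_{t-1}\big),\]
and let $\ell(k,n)$ be the largest $s\geq0$ with $w_{s}\leq k$.
\end{definition}

Each summand is positive, so $\ell(k,n)\leq k$.
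Consecutive values of $\phi$ differ by at most $q$, so for $n\geq k$ each summand is at most $q$.
For $p=2$ and $n\geq k+2$ we have $g_{t}=\lfloor(n-k-2)/2^{t}\rfloor+2$.
In that case $w_{s}$ is $s$ plus the number of zeros among the last $s$ binary digits of $n-k-2$, counting leading zeros.

\begin{theorem}
\label{thm:inj}
For all $k\geq0$ and $n\geq1$ we have $\injdim S_{k}(n)\leq\ell(k,n)$.
Equality holds if $n\leq k+1$, where $\ell(k,n)=n-1$.
It also holds if $g_{\ell(k,n)}\geq6$, and in particular if $n\geq k+6p^{k}$.
\end{theorem}

For $p=2$, the case $n\leq k+1$ also follows from \cite[Section 6]{li} and the known injective resolutions of spheres in $\U$ \cite{nguyen}.

\subsection{Paths}

\begin{definition}[Paths]
A \emph{$k$-path} of length $s$ from $m$ to $n$ consists of integers $0\leq j_{1}<\dots<j_{s}<k$ and $m=m_{0},\dots,m_{s}=n$ such that
\[j_{r}<m_{r-1}\quad\text{and}\quad m_{r}=\phi(m_{r-1}-j_{r})+j_{r}\qquad\text{for }1\leq r\leq s.\]
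Let $c^{s}_{k}(m,n)$ be the number of these paths.
\end{definition}

For $p=2$, the paths starting at $m$ index the basis of Li's complex $\Lambda_{k}(m)$.
The next lemma is all that we need of such a complex.

\begin{lemma}
\label{lem:morse}
Fix $k,m,n\geq0$. There are integers $\rho^{s}\geq0$, for $s\in\mathbb{Z}$, such that
\[c^{s}_{k}(m,n)=\dim\Ext^{s}_{k}(S_{k}(m),S_{k}(n))+\rho^{s-1}+\rho^{s}\qquad\text{for all }s.\]
Hence this dimension is at most $c_{k}^{s}(m,n)$, with equality if $c_{k}^{s-1}(m,n)=c_{k}^{s+1}(m,n)=0$.
\end{lemma}
\begin{proof}
If one of $k,m,n$ is zero, there are no paths of positive length and no higher $\Ext$ groups, so we take $\rho^{s}=0$.
Otherwise we use induction on $k$.
Given a path, delete its first step if $j_{1}=0$, and then subtract $1$ from all the remaining $j_{r}$ and $m_{r}$.
This shows that
\[c^{s}_{k}(m,n)=c^{s}_{k-1}(m-1,n-1)+c^{s-1}_{k-1}(\tau(m),n-1).\]
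Let $\rho_{1}^{s}$ and $\rho_{2}^{s}$ be the integers belonging to $(k-1,m-1,n-1)$ and $(k-1,\tau(m),n-1)$.
Apply Lemma \ref{lem:EHP} to $M=S_{k}(m)$ and $N=S_{k-1}(n-1)$, for which $\Omega M=S_{k-1}(m-1)$ and $\Omega_{1}M=S_{k-1}(\tau(m))$.
Let $\pi^{s}$ be the rank of the map $\Ext^{s-1}_{k-1}(\Omega_{1}M,N)\to\Ext^{s+1}_{k-1}(\Omega M,N)$.
By exactness, $\rho^{s}=\pi^{s}+\rho_{1}^{s}+\rho_{2}^{s-1}$ has the required property.
\end{proof}

\begin{lemma}
\label{lem:greedy}
The greatest length of a $k$-path ending at $n$ is $\ell=\ell(k,n)$.
If $\ell\geq1$, there is a path of this length with $m_{r-1}-j_{r}=g_{\ell+1-r}$ for all $r$ and with $j_{1}=k-w_{\ell}$.
\end{lemma}
\begin{proof}
Given a path of length $s\geq1$, put $j_{s+1}=k$ and $e_{r}=m_{r-1}-j_{r}$ for $1\leq r\leq s+1$.
Then $e_{s+1}=n-k$ and $j_{r+1}-j_{r}=\phi(e_{r})-e_{r+1}$.
So paths of length $s$ ending at $n$ correspond to sequences of positive integers $e_{1},\dots,e_{s}$ with $\phi(e_{r})>e_{r+1}$ for all $r$ and
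\[\sum_{r=1}^{s}\big(\phi(e_{r})-e_{r+1}\big)\leq k.\]
The left side of this inequality is $k-j_{1}$.
It is strictly increasing in each of $e_{1},\dots,e_{s}$, because $\phi(e)-e$ is strictly increasing.
The conditions $\phi(e_{r})>e_{r+1}$ force $e_{s+1-t}\geq g_{t}$ by induction on $t$, and they are satisfied by $e_{s+1-t}=g_{t}$.
Thus a path exists if and only if $w_{s}\leq k$.
\end{proof}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Write $\ell=\ell(k,n)$ and let $s>\ell$.
By Lemmas \ref{lem:morse} and \ref{lem:greedy}, $\Ext^{s}_{k}(-,S_{k}(n))$ vanishes on spheres, and hence on their direct sums.
By Lemma \ref{lem:minimal} it also vanishes on modules concentrated in degrees above $n$.
Every module has a finite filtration by degree whose quotients are of these two kinds.
This proves the upper bound.

Let $n\leq k+1$.
Then $g_{t}=1$ for $t\geq1$ and $w_{s}=k-n+s+1$ for $s\geq1$, so $\ell=n-1$.
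A path starting at $1$ must have $j_{r}=r-1$ and $m_{r}=r+1$.
So there is exactly one path from $1$ to $n$, and its length is $n-1$.
Lemma \ref{lem:morse} gives $\Ext_{k}^{n-1}(S_{k}(1),S_{k}(n))\neq0$.

Now let $g_{\ell}\geq6$. We may assume that $\ell\geq1$, and then $n>k+1$.
Take the path of Lemma \ref{lem:greedy}, with starting point $m$, and put $e_{r}=g_{\ell+1-r}$.
We have $e_{r+1}\geq\phi(e_{r})-q$.
We also have $j_{1}=k-w_{\ell}<w_{\ell+1}-w_{\ell}\leq q$, so $m=e_{1}+j_{1}<e_{1}+q$.
Since $e_{1}\geq6$, we have $\phi(e_{1})\geq e_{1}+3q$, and therefore $e_{2}\geq m+q$.
Using $\phi(e+q)=\phi(e)+pq$, we obtain by induction
\[e_{r+1}\geq\phi^{r-1}(m)+q\qquad\text{for }1\leq r\leq\ell.\]
In particular $n\geq e_{\ell+1}>\phi^{\ell-1}(m)$.
Every step of every path satisfies $m_{r}\leq\phi(m_{r-1})$, so there is no path of length $\ell-1$ from $m$ to $n$.
There is none of length $\ell+1$ by Lemma \ref{lem:greedy}.
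Hence $\Ext^{\ell}_{k}(S_{k}(m),S_{k}(n))\neq0$ by Lemma \ref{lem:morse}.

Finally, $pg_{t}\geq\phi(g_{t})>g_{t-1}$ and $\ell\leq k$. So $n-k\geq6p^{k}$ implies $g_{\ell}\geq6$.
\end{proof}

\begin{remark}
Equality does not hold for all $n$.
Take $p=2$, $k=8$ and $n=10$, so that $\ell=4$.
The only path of length $4$ ending at $10$ starts at $2$ and corresponds to $\lambda_{1}^{4}$.
By \cite[Section 5]{li}, the groups $\Ext^{*}_{8}(S_{8}(2),S_{8}(*))$ are the cohomology of a quotient $\Lambda_{8}(2)$ of the unstable $\Lambda$ complex, and $\lambda_{1}\lambda_{2}\lambda_{1}\lambda_{0}$ is zero in this quotient.
Since $d(\lambda_{1}\lambda_{2}\lambda_{2})=\lambda_{1}^{4}+\lambda_{1}\lambda_{2}\lambda_{1}\lambda_{0}$, the element $\lambda_{1}^{4}$ is a boundary.
The filtration argument above then gives $\injdim S_{8}(10)\leq3$.
\end{remark}

\section{Inverse system of $\Ext$ groups}
\label{sec:invsys}
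For $M,N\in\U$, the forgetful functors make the groups $\Ext^{s}_{k}(uM,uN)$ into an inverse system.
At $p=2$, Li \cite[Section 6]{li} proved that it stabilizes at $\Ext^{s}_{\U}(M,N)$ if $N$ is bounded above.
The usual bar construction describes the general case.

\begin{theorem}
\label{thm:lim}
For all $M,N\in\U$ there is a natural short exact sequence
\[0\to{\varprojlim}^{1}\Ext^{s-1}_{k}(uM,uN)\to\Ext^{s}_{\U}(M,N)\to\varprojlim\Ext^{s}_{k}(uM,uN)\to0.\]
The left term vanishes if $N$ is finite dimensional in each degree.
\end{theorem}
\begin{proof}
For a graded vector space $V$ and $0\leq k\leq\infty$, let $T_{k}V=\bigoplus_{n}F_{k}(n)\otimes V^{n}$ be the free module on $V$.
The bar resolution of $uM$ in $\U_{k}$ has $s$-th term $T_{k}^{s+1}M$.
So $\Ext^{*}_{k}(uM,uN)$ is the cohomology of a complex with terms $K_{k}^{s}=\Hom_{0}(T_{k}^{s}M,N)$.
The vector space $T_{\infty}^{s}M$ is the increasing union of the $T_{k}^{s}M$.
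Hence the complexes $K_{k}$ form a tower of surjections with limit $K_{\infty}$.
The stated sequence is the Milnor sequence of this tower \cite[Theorem 3.5.8]{weibel}.

If $N$ has finite type, then $K_{k}$ is the dual of the two-sided bar complex with terms $\bigoplus_{a}(N^{a})^{*}\otimes(T_{k}^{s}M)^{a}$, compatibly with $k$.
So each tower of $\Ext$ groups is the dual of a sequence $W_{0}\to W_{1}\to\cdots$ of vector spaces.
Dualizing the exact sequence $0\to\bigoplus W_{k}\to\bigoplus W_{k}\to\varinjlim W_{k}\to0$ shows that its $\varprojlim^{1}$ is zero.
\end{proof}

The left term can be nonzero, even when $M$ has finite type.

\begin{proposition}
Let $p=2$ and $H=\widetilde{H}^{*}(\mathbb{R}P^{\infty})$.
There is a surjection $E\to H$ in $\U$ which has a section in $\U_{k}$ for every finite $k$, but has no section in $\U$.
\end{proposition}
\begin{proof}
Let $r\geq2$.
The class $x^{2^{r}-1}$ is indecomposable, because $\binom{2^{r}-1-i}{i}$ is even for $0<i<2^{r}$.
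So there is a nonzero map $H\to S_{\infty}(2^{r}-1)$.
Pull back along it the two-dimensional module whose classes in degrees $2^{r}-1$ and $2^{r}$ are joined by $\Sq^{1}$.
This gives a surjection $\pi_{r}:E_{r}=H\oplus\F z\to H$, where $\Sq^{1}x^{2^{r}-1}=x^{2^{r}}+z$ and all other squares on the $x^{n}$ are as in $H$.

The evident linear section of $\pi_{r}$ is a morphism in $\U_{k}$ for $k\leq2^{r}-2$.
A section in $\U$ would agree with it outside degree $2^{r}$.
It would therefore send
\[x^{2^{r}}=\Sq^{1}x^{2^{r}-1}=\Sq^{2^{r-1}}x^{2^{r-1}}\]
both to $x^{2^{r}}+z$ and to $x^{2^{r}}$. So $\pi_{r}$ has no section in $\U$.

Let $E=\bigoplus_{r\geq2}E_{r}$, mapping to $H$ by the sum of the $\pi_{r}$.
This map has a section in each $\U_{k}$ with $k$ finite.
Suppose that it has a section in $\U$, with components $f_{r}$.
Then one of the endomorphisms $h=\pi_{r}f_{r}$ of $H$ fixes $x$, and hence fixes every $x^{2^{b}}$.
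If $n<2^{b}$ and $2^{a}$ is the largest power of $2$ dividing $n$, then $\Sq^{2^{a}}x^{n}=x^{n+2^{a}}$ and $n+2^{a}\leq2^{b}$.
So some composite of squares takes $x^{n}$ to $x^{2^{b}}$, which forces $h(x^{n})=x^{n}$.
Thus $f_{r}$ is a section of $\pi_{r}$, a contradiction.
\end{proof}

\end{document}
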